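\documentclass{amsart}

\numberwithin{equation}{section}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cL{{\mathcal L}}
\newcommand\cP{{\mathcal P}}
\newcommand\cV{{\mathcal V}}
\newcommand\cW{{\mathcal W}}
\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\Id{{\mathbf 1}}
\newcommand\ress{\rho_{\mathrm{ess}}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Sharp conditions for expanding maps with H\"older weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the essential spectral radius of the transfer operator of a
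piecewise expanding interval map with H\"older weight, allowing countably many
branches and unbounded derivative. We find the exact range of parameters in
which Liverani's spaces can be used, and we enlarge it by means of other
spaces. Apart from a thin strip of parameters, no Banach space does better. In
particular, the integrability assumption on the derivative cannot be dropped.
\end{abstract}
\maketitle

\section{Introduction}
The spectral theory of piecewise expanding interval maps is well understood
when the weight has bounded variation, even for infinitely many branches
\cite{Ry,Ke1}. For H\"older weights many spaces are available
\cite{Ke2,Th,Bu1,NS,AS,Sm,BC}, but the picture is much less clear if the
derivative is unbounded, as it is for Lorenz and Gauss maps. Liverani
\cite{Li} treated $\beta$-H\"older weights $\xi$ and maps $f$ with
$|f'|^r\in L^1$. If $\beta>\frac1{r+1}$, he bounded the essential spectral
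radius on certain spaces $\cB_\alpha$ by $8\sup|\xi||f'|^\alpha$, for $\alpha$
in an explicit open interval. He also suggested that, on other spaces, no
condition on $f'$ might be needed, and a result of this type is stated in
\cite{Bu2}.

Our aim is to decide how far such a theorem can go. On $\cB_\alpha$ we replace
the bound by an equality, under necessary and sufficient conditions on the
parameters. On a second family of spaces we prove the same equality, and for
$r\geq1$ we relax $\beta>\frac1{r+1}$ to $\beta>\frac1{4r}$. We then give
counterexamples which apply to every Banach space between $\cC^1$ and $L^1$.
They show that our range of $\alpha$ is optimal, that for $r<1$ and
$\beta<\frac1{r+1}$ there may be no spectral gap at all, and that the constant
$\frac14$ cannot be lowered below $3\sqrt2-4=0.2426\ldots$

Section \ref{sec:spaces} describes the spaces. Section \ref{sec:maps} contains
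the setting, the statements, a comparison with earlier work and the proofs of
the positive results. The counterexamples are in Section \ref{sec:examples}.

\section{The Banach spaces}\label{sec:spaces}
All $L^q$ spaces refer to Lebesgue measure on $[0,1]$. We write $|J|$ for the
length of an interval $J$ and $h_J$ for the mean of $h$ on $J$. The letters
$C,c$ denote positive constants which may change from line to line. Let
$\alpha\in(0,1)$ and $s=1-\alpha$. Following \cite{Li}, set
\[
|\vf|_\alpha=\sup|\vf|+\sup_{x\neq y}\frac{|\vf(x)-\vf(y)|}{|x-y|^\alpha},
\qquad
\|h\|_\alpha=\sup_{\vf\in\cC^1,\ |\vf|_\alpha\leq1}\Big|\int_0^1h\vf'\Big|,
\]
and $\cB_\alpha=\{h\in L^1:\|h\|_\alpha<\infty\}$. By \cite[Lemmas
2.2--2.4]{Li} this is a Banach space, its unit ball is relatively compact in
$L^1$, and
\begin{equation}\label{eq:lip}
\Big|\int_0^1h\vf'\Big|\leq|\vf|_\alpha\|h\|_\alpha
\quad\text{for every Lipschitz function }\vf.
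\end{equation}
Clearly $\cC^1$ embeds continuously in $\cB_\alpha$, the norm is lower
semicontinuous on $L^1$, and $\|\Id_J\|_\alpha\leq|J|^\alpha$.

The second family depends also on $\gamma\in[0,\alpha]$. Put
\[
q=\frac1\gamma\in(1,\infty],\qquad q'=\frac1{1-\gamma},\qquad
b=\alpha-\gamma,\qquad \osc(h,J)=|h-h_J|_{L^q(J)},
\]
and let $\cV_{\alpha,\gamma}$ be the set of the $h\in L^1$ for which
\[
\|h\|_{\alpha,\gamma}=|h|_{L^1}+\sup_{\cJ}\sum_{J\in\cJ}|J|^b\osc(h,J)
\]
is finite. Here $\cJ$ runs over the finite families of disjoint open
subintervals of $[0,1]$. We will often use that, for every $z\in\bC$,
\begin{equation}\label{eq:osc}
\osc(h,J)\leq2|h-z|_{L^q(J)},\qquad
|h|_{L^q(J)}\leq\osc(h,J)+|J|^{\gamma-1}|h|_{L^1(J)}.
\end{equation}

\begin{rem}
Norms of this kind are known in approximation theory, see \cite{BB}. The space
$\cV_{\alpha,0}$ is a variant of Keller's space \cite{Ke2} in which the
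intervals may have different lengths.
\end{rem}

\begin{lem}\label{lem:V}
The space $\cV_{\alpha,\gamma}$ is complete and $\cC^1$ embeds continuously in
it. Its norm is lower semicontinuous on $L^1$, and its unit ball is compact in
$L^1$.
\end{lem}
\begin{proof}
Lower semicontinuity follows from Fatou's lemma, and it implies completeness.
If $h\in\cC^1$, then $|J|^b\osc(h,J)\leq|J|\sup|h'|$. If $\cJ$ is the
partition into $n$ equal intervals, then
\[
\Big|h-\sum_{J\in\cJ}h_J\Id_J\Big|_{L^1}
\leq\sum_{J\in\cJ}|J|^{1-\gamma}\osc(h,J)\leq n^{-s}\|h\|_{\alpha,\gamma}.
\]
Hence the unit ball is totally bounded in $L^1$.
\end{proof}

\begin{lem}\label{lem:waves}
Let $\|\cdot\|$ be either $\|\cdot\|_\alpha$ or $\|\cdot\|_{\alpha,\gamma}$.
\begin{enumerate}[\rm(i)]
\item Suppose that each $J\in\cJ$ is cut into two intervals $J^\pm$ of length
at least $|J|/5$. Then
$\sum_{J\in\cJ}|J|^\alpha|h_{J^+}-h_{J^-}|\leq11\|h\|$.
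\item Cut an interval $I$ into $2k$ equal pieces. Let $w_k$ be alternately $1$
and $-1$ on them, and zero outside $I$. Then $\|w_k\|\leq5k^s|I|^\alpha$ for
all large $k$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For $\cV_{\alpha,\gamma}$ use
$|h_{J^\pm}-h_J|\leq5|J|^{-\gamma}\osc(h,J)$. For $\cB_\alpha$ apply
\eqref{eq:lip} to the continuous function $\vf$ which vanishes outside the
intervals $J$, is affine on each $J^\pm$, and has modulus $|J|^\alpha$ and a
suitable argument at the cutting point. It satisfies $|\vf|_\alpha\leq11$.

(ii) The triangle inequality gives $\|w_k\|_\alpha\leq(2k)^s|I|^\alpha$. Next,
$|J|^b\osc(w_k,J)$ is at most $2|J|^\alpha$, and it vanishes unless $J$
contains a jump. At most $2k$ such $J$ lie in $I$, and at most two do not. By
H\"older's inequality, $\|w_k\|_{\alpha,\gamma}\leq5+2(2k)^s|I|^\alpha$.
\end{proof}

The essential spectral radius $\ress(S,X)$ of a bounded operator $S$ on $X$ is
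the infimum of the $\rho>0$ for which the spectrum in $\{|z|\geq\rho\}$
consists of finitely many isolated eigenvalues of finite multiplicity. We use
Hennion's theorem \cite{He} in the following form. If the unit ball of $X$ is
relatively compact in $L^1$, if $S$ is bounded on $L^1$, and if
$\|Sh\|_X\leq A\|h\|_X+B|h|_{L^1}$ for all $h\in X$, then $\ress(S,X)\leq A$.

\section{Piecewise expanding maps with H\"older weights}\label{sec:maps}
Let $\cP$ be a finite or countable family of disjoint open subintervals of
$[0,1]$. On their union we are given a $\cC^1$ map $f$ with values in $[0,1]$
and $\inf|f'|>1$, and a complex weight $\xi$, which is set to zero
elsewhere.\footnote{In \cite{Li} it is also required that the union has full
measure and that $1/f'$ extends continuously to each $\bar p$. Our positive
results do not need this, and all our counterexamples satisfy it.} Given
$\beta\in(0,1]$, $\gamma\in[0,1)$ and $r\geq0$, we write
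$(f,\xi)\in\cA(\beta,\gamma,r)$ if, for some $H,M>0$,
\begin{gather}
|\xi f'|\leq M,\qquad
|\xi(x)-\xi(y)|\leq H|x-y|^\beta\quad\text{for }x,y\in p\in\cP,\label{eq:H1}\\
\sum_{p\in\cP}a_p^{\frac1{1-\gamma}}<\infty,
\quad\text{where }a_K=\sup_K|\xi||f'|^\gamma,\label{eq:H2}\\
\sum_{p\in\cP}\int_p|f'|^r<\infty.\label{eq:H3}
\end{gather}
These are the hypotheses of \cite{Li}. Since $\xi f'$ is bounded, the class
$\cA(\beta,\gamma,r)$ increases with $\gamma$. The transfer operator
\[
\cL h(x)=\cL_\xi h(x)=\sum_{y\in f^{-1}(x)}\xi(y)h(y)
\]
has norm at most $M$ on $L^1$. With $\xi_n=\prod_{j<n}\xi\circ f^j$, define
for $\alpha\in(0,1]$
\[
\Theta_n=\sup|\xi_n|\,|(f^n)'|^\alpha,\qquad
\Lambda_\alpha=\lim_{n\to\infty}\Theta_n^{1/n}.
\]
The limit exists by submultiplicativity, it is at most $\Theta_1$, and it is
nondecreasing in $\alpha$. Finally let
\[
\alpha_1=\frac{1-\beta}{1-\beta+r\beta},\qquad
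\alpha_2=1-\frac{r\beta(1-\gamma)}{1-\beta},\qquad
\alpha_*=\max\{\gamma,1-\beta,\alpha_1,\alpha_2\},
\]
where $\alpha_1=\alpha_2=0$ if $\beta=1$. Note that $\alpha_*<1$ if $r>0$.
Our results are the following three theorems.

\begin{thm}\label{thm:B}
Let $\alpha\in(0,1)$. The operator $\cL$ is bounded on $\cB_\alpha$ for all
$(f,\xi)\in\cA(\beta,\gamma,r)$ if and only if
\begin{equation}\label{eq:range}
\beta\geq\frac1{r+1},\qquad\alpha>1-\beta,\qquad
\alpha\geq\max\{\gamma,\alpha_1\}.
\end{equation}
In this case $\ress(\cL,\cB_\alpha)=\Lambda_\alpha$, and the spectral radius
is at most $\Lambda_1$.
\end{thm}

\begin{thm}\label{thm:V}
Let $(f,\xi)\in\cA(\beta,\gamma,r)$ and $\alpha\in(0,1)$ with
$\alpha\geq\alpha_*$. Suppose that
\[
\beta\geq\frac1{r+1}\ \text{ and }\ \cV=\cV_{\alpha,\alpha},
\qquad\text{or}\qquad
r\geq1,\ \ \beta>\frac1{4r}\ \text{ and }\ \cV=\cV_{\alpha,\gamma}.
\]
Then $\cL$ is bounded on $\cV$, $\ress(\cL,\cV)=\Lambda_\alpha$, and the
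spectral radius is at most $\Lambda_1$.
\end{thm}

Call a Banach space $X$ \emph{admissible} if $\cC^1\subset X\subset L^1$, with
continuous inclusions, and $\cL$ is bounded on $X$.

\begin{thm}\label{thm:no}
In each of the following statements the lower bound holds for every admissible
space $X$.
\begin{enumerate}[\rm(a)]
\item If $\alpha_*>0$, there is $(f,\xi)\in\cA(\beta,\gamma,r)$ such that
$\Lambda_\alpha=2^{\alpha-1}$ for all $\alpha$ and
$\ress(\cL,X)\geq\Lambda_{\alpha_*}$.
\item If $r<1$ and $\beta<\frac1{r+1}$, there is a map with full branches and
$f'\geq2$ such that $(f,1/f')\in\cA(\beta,0,r)$ and $\ress(\cL,X)\geq1$.
\item If $r\geq1$ and $r\beta<3\sqrt2-4$, then for each $\lambda<1$ there is a
map with $f'\geq2$ such that $(f,1/f')\in\cA(\beta,0,r)$ and
$\ress(\cL,X)\geq\lambda$.
\end{enumerate}
\end{thm}

Some comments are in order before the proofs.

\begin{rem}
In {\rm(b)} and {\rm(c)} we have $\Lambda_\alpha\leq2^{\alpha-1}$. Now ask for
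which $(\alpha,\beta,\gamma,r)$, $\alpha\in(0,1)$, every pair in
$\cA(\beta,\gamma,r)$ has an admissible space with $\ress\leq\Lambda_\alpha$.
Outside the strip
\[
r\geq1,\qquad 3\sqrt2-4\leq r\beta\leq\tfrac14,
\]
this happens exactly under the conditions of Theorem \ref{thm:V}. In
particular the answer is complete if $\beta>\frac14$ or $r<1$. We do not know
the answer in the strip for $\alpha\geq\alpha_*$, nor whether one can take
$\lambda=1$ in {\rm(c)}. The examples of Theorem \ref{thm:no} have infinitely
many branches, so more may be true for finite partitions.
\end{rem}

\begin{rem}
In \cite[Theorem 3.1]{Li} all the inequalities \eqref{eq:range} are strict and
the conclusion is $\ress\leq\min\{\sup|\xi f'|,8\Theta_1\}$. It is remarked
there that one can do better by passing to iterates. This needs an argument,
because \eqref{eq:H3} is not inherited by $f^n$; think of $f(x)=\sqrt x$ near
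$0$. For a finite partition one can always take $r=1$ and $\gamma=0$. Then
\cite{Li} requires $\beta>\frac12$ and $\alpha>1-\beta$, while Theorem
\ref{thm:V} requires $\beta>\frac14$ and $\alpha\geq1-\beta$. (For finite
partitions and the particular weight $1/|f'|$, quasi-compactness holds for
every $\beta$ by \cite{Ke2}.) The result of \cite{Bu1} needs $\gamma=0$ and
$\beta>\frac1r$.
\end{rem}

\begin{rem}
The upper bounds of \cite{Th,NS,BC} concern maps with bounded derivative. The
atomic decompositions of \cite{AS,Sm} give upper bounds on Besov spaces under
hypotheses of a different nature, which cover Lorenz maps. Exact formulae are
known on $BV$ \cite{Ke1} and for smooth maps \cite{CI,GL}. Lower bounds valid
on whole classes of spaces, for maps with finitely many smooth branches, are
proved in \cite{BCJ,BS}. There the obstruction is a discontinuity of the map
or of the observables, and it does not rule out a spectral gap.
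\end{rem}

\begin{rem}
Theorem \ref{thm:no} conflicts with \cite[Theorem 4.1]{Bu2}, as stated in the
arXiv version. For the map in {\rm(b)}, that statement would give
$\ress\leq2^{-\beta}$ on Keller's space, which is admissible. The discrepancy
comes from the estimate of the term called $A_{2,\xi,h}$ in \cite{Bu2}, where
the Jacobian $|f'|$ is left out of a change of variables.
\end{rem}

We turn to the positive results. Put $\kappa=s(1-\beta)/\beta$. The conditions
$\alpha\geq\alpha_1$, $\alpha\geq\alpha_2$ and $\beta\geq\frac1{r+1}$ are
equivalent to $\kappa\leq r\alpha$, $\kappa\leq r(1-\gamma)$ and
$\kappa\leq rs$, respectively. In Theorem \ref{thm:B}, and in the first case
of Theorem \ref{thm:V}, we replace $\gamma$ by $\alpha$, which only enlarges
the class. So for the rest of this section we may assume that
\begin{equation}\label{eq:S}
\begin{gathered}
\gamma\leq\alpha,\qquad s\leq\beta,\qquad\kappa\leq r\min\{\alpha,1-\gamma\},\\
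\text{and either }\ \gamma=\alpha,\ \text{ or }\ r\geq1\text{ and }
r\beta>\tfrac14.
\end{gathered}
\end{equation}
For an interval $K\subset p\in\cP$ let
\[
D_K=\frac{|f(K)|}{|K|},\qquad A_K=\frac1{|K|}\int_K|f'|^r\geq1,\qquad
m_K=\inf_K|\xi|.
\]
Call $K$ \emph{flat} if $H|K|^\beta\leq m_K$. Subintervals of flat intervals
are flat, and
\begin{equation}\label{eq:flat}
\sup_K|\xi|\leq2m_K\ \text{ if $K$ is flat},\qquad
\sup_K|\xi|\leq2H|K|^\beta\ \text{ otherwise}.
\end{equation}
The conditions on $\kappa$ are used only in the next estimate.

\begin{lem}\label{lem:local}
Let $g_K=\min\{|f'|^{-1},|K|^\beta\}$. Then
\[
|f(K)|^b\,\big|g_K|f'|^\gamma\big|_{L^q(K)}\leq|K|A_K^{1-\gamma}.
\]
\end{lem}
\begin{proof}
Since $s\leq\beta$, we have $g_K\leq|K|^s|f'|^{s/\beta-1}$. Let
$\sigma=\gamma-1+s/\beta$, so that $\sigma\leq\gamma$ and $\sigma+b=\kappa$.
As $b+s+\gamma=1$, it suffices to prove that
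\begin{equation}\label{eq:jensen}
D_K^b\,|K|^{-\gamma}\big||f'|^\sigma\big|_{L^q(K)}\leq A_K^{1-\gamma}.
\end{equation}
Either $b=0$, or $r\geq1$ and then $D_K\leq A_K^{1/r}$. If $\sigma\leq0$, the
left side of \eqref{eq:jensen} is at most $D_K^b\leq A_K^{1-\gamma}$. If
$\sigma>0$, then $\gamma>0$ and $\sigma q\leq r$. Indeed
$\sigma q=\kappa/\alpha$ if $\gamma=\alpha$, and $\sigma q\leq1\leq r$
otherwise. By Jensen's inequality the left side is at most
$A_K^{(b+\sigma)/r}=A_K^{\kappa/r}\leq A_K^{1-\gamma}$.
\end{proof}

We now prove a Lasota--Yorke inequality on each family of spaces. It is
important that the leading constant does not depend on the pair $(f,\xi)$. In
both proofs we write $\Theta=\Theta_1$ and assume $\Theta>0$, since otherwise
$\cL=0$.

\begin{lem}\label{lem:LYB}
Assume \eqref{eq:S} with $\gamma=\alpha$ and $s<\beta$. There is $C_0$,
depending only on $\alpha$ and $\beta$, such that each pair in
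$\cA(\beta,\gamma,r)$ satisfies, for some $B$ and all $h\in\cB_\alpha$,
\[
\|\cL h\|_\alpha\leq C_0\Theta_1\|h\|_\alpha+B|h|_{L^1}.
\]
\end{lem}
\begin{proof}
Let $\vf\in\cC^1$ with $|\vf|_\alpha\leq1$. Then
$\int\cL h\cdot\vf'=\int h\psi'$, where
$\psi(x)=\int_0^x\xi\,|f'|\,\vf'\circ f$ is Lipschitz. Denote by $\psi[I]$ the
increment of $\psi$ over an interval $I$.

We first bound $\psi[K]$ for a flat $K$, by an estimate of Young's type
\cite{Yo}. Cut $K$ into $2^k$ equal pieces, and on each piece let $\xi^{(k)}$
be the value of $\xi$ at its midpoint. Then $\xi^{(k)}\to\xi$ uniformly,
$|\xi^{(0)}|\leq2m_K$, and $|\xi^{(k+1)}-\xi^{(k)}|\leq2^{-k\beta}m_K$.
Summing over the $2^{k+1}$ pieces $K'$,
\[
\Big|\int_K(\xi^{(k+1)}-\xi^{(k)})(\vf\circ f)'\Big|
\leq2^{-k\beta}m_K\sum_{K'}|f(K')|^\alpha
\leq2^{(k+1)s-k\beta}m_K|f(K)|^\alpha.
\]
Now $s<\beta$, and $f'$ is integrable and of constant sign on $K$. Hence, with
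$C_1=C_1(\alpha,\beta)$,
\begin{equation}\label{eq:young}
|\psi[K]|\leq C_1t_K|K|^\alpha,\qquad\text{where }
t_K=m_KD_K^\alpha\leq a_K\leq\Theta.
\end{equation}

Consider the elements of $\cP$ and all the intervals obtained from them by
repeated bisection, and let $\cW$ consist of the maximal flat ones. They are
disjoint and cover $\{\xi\neq0\}$ up to a countable set. We claim that
$\sum_{K\in\cW}t_K^{1/s}<\infty$. The terms with $K\in\cP$ are summable by
\eqref{eq:H2}. Any other $K\in\cW$ is half of an interval which is not flat,
so $m_K\leq4H|K|^\beta$. Also $m_K\leq M/|f'|$ on $K$. Thus $m_K\leq Cg_K$,
and Lemma \ref{lem:local} gives
\[
t_K|K|^\alpha=\big|m_K|f'|^\alpha\big|_{L^{1/\alpha}(K)}\leq C|K|A_K^s.
\]
That is, $t_K^{1/s}\leq C\int_K|f'|^r$, which proves the claim.

Choose $\delta>0$, the inverse of an integer, such that the sum of $t_K^{1/s}$
over the $K\in\cW$ with $|K|\leq\delta$ is at most $\Theta^{1/s}$. An interval
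$I$ meets at most two elements of $\cW$ without containing them, and these two
intersections are flat. If $|I|\leq\delta$, then \eqref{eq:young} and
H\"older's inequality give
\[
|\psi[I]|\leq2C_1\Theta|I|^\alpha+C_1\sum_{K\in\cW,\,K\subset I}t_K|K|^\alpha
\leq3C_1\Theta|I|^\alpha.
\]
As in \cite{Li}, we subtract a piecewise affine function. Let $\ell$
interpolate $\psi$ at the multiples of $\delta$. Then
$|\ell'|\leq3C_1\Theta\delta^{-s}$. The function $\psi-\ell$ vanishes at these
points and has H\"older constant at most $6C_1\Theta$ between two consecutive
ones, so $|\psi-\ell|_\alpha\leq18C_1\Theta$. By \eqref{eq:lip},
\[
\Big|\int h\psi'\Big|\leq18C_1\Theta\|h\|_\alpha
+3C_1\Theta\delta^{-s}|h|_{L^1}.\qedhere
\]
\end{proof}

On $\cV_{\alpha,\gamma}$ with $\gamma<\alpha$ there is a new difficulty. The
map may expand enormously near the zeros of $\xi$, so that $D_K^ba_K$ is not
controlled by $\Theta$. We handle this by letting the exponent of $|J|$ in the
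norm rise gradually from $0$ to $b$ as the scale decreases.

\begin{lem}\label{lem:LYV}
Assume \eqref{eq:S}. Given finitely many pairs in $\cA(\beta,\gamma,r)$, there
are an equivalent norm $\|\cdot\|$ on $\cV_{\alpha,\gamma}$ and a constant $B$
such that each of these pairs satisfies, with its own $\Theta_1$,
\[
\|\cL h\|\leq17\,\Theta_1\|h\|+B|h|_{L^1}.
\]
\end{lem}
\begin{proof}
If $b>0$, fix an integer $d\geq1$ such that $\tau=2\sqrt{r\beta}-1-1/d>0$. If
$b=0$, let $d=1$. For $1=\ve_0>\ve_1>\dots>\ve_d>\ve_{d+1}=0$ put
\[
b_l=\frac{lb}d,\qquad Z_l=(\ve_0\cdots\ve_l)^{-b/d},\qquad
\phi(t)=\min_{0\leq l\leq d}Z_lt^{b_l}.
\]
For $t\in(\ve_{l+1},\ve_l]$ the minimum is attained at the index $l$. Moreover
$t^b\leq\phi(t)\leq\min\{1,Z_dt^b\}$ on $(0,1]$, and $\phi=1$ on $[\ve_1,1]$.
Thus
\[
\|h\|=|h|_{L^1}+\sup_\cJ\sum_{J\in\cJ}\phi(|J|)\osc(h,J)
\]
is an equivalent norm, and $|h|_{L^q}\leq\|h\|$ by \eqref{eq:osc}. We will
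only ask that each $\ve_l$ be small enough in terms of the preceding ones, so
it suffices to consider one pair.

Let $\cL_ph=\cL(h\Id_p)$. For $K\subset p$ a change of variables gives
\begin{equation}\label{eq:change}
|\cL_ph|_{L^q(f(K))}=\big|\xi|f'|^\gamma h\big|_{L^q(K)}\leq a_K|h|_{L^q(K)},
\qquad a_K\leq\Theta.
\end{equation}
Fix $\cJ$. We have to bound $\sum_p\sum_{J\in\cJ}\phi(|J|)\osc(\cL_ph,J)$.

\emph{Boundary terms.} For each $p$, at most two $J$ meet $f(p)$ without being
contained in it. By \eqref{eq:osc} and \eqref{eq:change}, all such terms add
up to at most $4\sum_pa_p|h|_{L^q(p)}$. Take $\ve_1$ so small that
$\sum_{|p|<\ve_1}a_p^{q'}\leq\Theta^{q'}$. Using H\"older's inequality for
$|p|<\ve_1$, and \eqref{eq:osc} for $|p|\geq\ve_1$, we get
\begin{equation}\label{eq:boundary}
4\sum_pa_p|h|_{L^q(p)}\leq8\Theta\|h\|+4\Theta\ve_1^{-1}|h|_{L^1}.
\end{equation}

In every other nonzero term $J=f(K)$ for some $K\subset p$. All these
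intervals $K$ are disjoint. Writing $h=(h-h_K)+h_K$ we find
\begin{equation}\label{eq:split}
\osc(\cL_ph,J)\leq2a_K\osc(h,K)+|h_K|\osc(\cL_p1,J).
\end{equation}

\emph{The first term of \eqref{eq:split}.} Call $K$ \emph{bad} if
$\phi(|J|)a_K>2\Theta\phi(|K|)$. The other $K$ contribute at most
$4\Theta\|h\|$. Let $K$ be bad, with $|K|\in(\ve_{l+1},\ve_l]$. Since
$\phi(|J|)\leq D_K^{b_l}\phi(|K|)$, we have $D_K^{b_l}a_K>2\Theta$. Hence
$b>0$ and $l\geq1$. Also $K$ is not flat, for otherwise
$D_K^{b_l}a_K\leq2m_K\sup_K|f'|^\alpha\leq2\Theta$. By \eqref{eq:H1} and
\eqref{eq:flat},
\[
a_K^{q'}\leq C\sup_K|\xi|\leq C|K|^\beta.
\]
Here, and until the $\ve_l$ have been chosen, the constants do not depend on
the $\ve_l$. Put $v=b_lq'$ and $v'=b_{l-1}q'$, so that
$v-1/d\leq v'<v<1\leq r$. From $D_K^va_K^{q'}>(2\Theta)^{q'}$ we get
$D_K\geq c|K|^{-\beta/v}$, and therefore
\[
D_K^{v'}\leq D_K^rD_K^{v-r}\leq CA_K|K|^{r\beta/v-\beta}.
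\]
Now we use $\phi(|J|)\leq Z_{l-1}|J|^{b_{l-1}}$ and
$v+r\beta/v\geq2\sqrt{r\beta}$:
\[
\big(\phi(|J|)a_K\big)^{q'}\leq CZ_{l-1}^{q'}D_K^{v'}|K|^{v'+\beta}
\leq CZ_{l-1}^{q'}A_K|K|^{v'+r\beta/v}
\leq CZ_{l-1}^{q'}\ve_l^\tau\int_K|f'|^r.
\]
Since $Z_{l-1}$ depends only on $\ve_1,\dots,\ve_{l-1}$, we can choose
$\ve_1,\dots,\ve_d$ in turn so that the sum of the left side over the bad $K$
is at most $\Theta^{q'}$, for every $\cJ$. As $\osc(h,K)\leq2|h|_{L^q(K)}$,
the bad $K$ then contribute at most $4\Theta|h|_{L^q}\leq4\Theta\|h\|$.

\emph{The second term of \eqref{eq:split}.} Extend $\xi|_K$ continuously to
$\bar K$, and let $z$ be a value of smallest modulus. Then
$|\xi-z|\leq\min\{2|\xi|,H|K|^\beta\}\leq Cg_K$ on $K$. By \eqref{eq:osc}, a
change of variables and Lemma \ref{lem:local},
\[
\phi(|J|)\osc(\cL_p1,J)\leq CZ_d|K|A_K^{1-\gamma}.
\]
For $R\geq1$ let $U$ be the union of the $K$ with $A_K>R$. Since
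$|h_K|\leq|K|^{-\gamma}|h|_{L^q(K)}$, H\"older's inequality gives
\[
\sum_K|h_K||K|A_K^{1-\gamma}
\leq R|h|_{L^1}+|h|_{L^q}\Big(\int_U|f'|^r\Big)^{1-\gamma}.
\]
We have $|U|\leq R^{-1}\int|f'|^r$, so the last integral tends to $0$ as
$R\to\infty$, uniformly in $\cJ$. Hence these terms contribute at most
$\Theta\|h\|+C|h|_{L^1}$.

Adding the contributions to \eqref{eq:boundary} and to
$|\cL h|_{L^1}\leq M|h|_{L^1}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:V} and of the positive part of Theorem
\ref{thm:B}]
Let $X$ be the space in question. By Lemmas \ref{lem:LYB} and \ref{lem:LYV},
$\cL$ is bounded on $X$. We may suppose $C_0\geq17$.

\emph{Upper bound.} Fix $n\geq1$ and $\mu>0$. By \eqref{eq:H2}, only finitely
many $p$ have $\sup_p|\xi|>\mu$. Cut them into finitely many intervals on
which $\xi$ oscillates by at most $\mu$. On each of these let $\zeta$ be
constant, equal to a value of smallest modulus of $\xi$ on its closure. Let
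$\zeta=0$ elsewhere. Then
\[
|\zeta|\leq|\xi|,\qquad|\xi-\zeta|\leq\min\{\mu,2|\xi|\},\qquad
|\xi-\zeta||f'|^\alpha\leq\mu^s(2M)^\alpha.
\]
With the refined partition, $(f,\zeta)$ and $(f,\xi-\zeta)$ belong to
$\cA(\beta,\gamma,r)$. So does $(f^n,\zeta_n)$, restricted to the finitely
many branches on which $\zeta_n\neq0$: there the weight is constant, and the
derivative is bounded because $|\zeta f'|\leq M$. Apply Lemma \ref{lem:LYB} or
Lemma \ref{lem:LYV} to these three pairs and to $(f,\xi)$. All the operators
are bounded on $L^1$, so the identity
\[
\cL_\xi^n=\cL_\zeta^n+\sum_{j=0}^{n-1}\cL_\zeta^j\,\cL_{\xi-\zeta}\,
\cL_\xi^{n-1-j}
\]
and Hennion's theorem give
\[
\ress(\cL,X)^n=\ress(\cL^n,X)
\leq C_0\Theta_n+nC_0^n\Theta_1^{n-1}\mu^s(2M)^\alpha.
\]
The left side does not depend on the equivalent norm used. Letting $\mu\to0$
and then $n\to\infty$ we obtain $\ress(\cL,X)\leq\Lambda_\alpha$. Any spectral
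value of larger modulus is an eigenvalue of $\cL$ on $L^1$, where $\cL^n$ has
norm at most $\sup|\xi_n(f^n)'|$. So the spectral radius is at most
$\Lambda_1$.

\emph{Lower bound.} As in the $BV$ case \cite{Ke1}, we test on functions which
live at small scales. We use the original norm of $X$. Suppose $\Theta_n>0$,
and pick $x_0$ with $|\xi_n(x_0)|D^\alpha\geq\Theta_n/2$, where
$D=|(f^n)'(x_0)|$. On a small interval $I\ni x_0$ we have
$D/2\leq|(f^n)'|\leq2D$ and $|\xi_n-\xi_n(x_0)|\leq|\xi_n(x_0)|/2$. Let
$h_k=w_k/(5k^s|I|^\alpha)$, with $w_k$ as in Lemma \ref{lem:waves}. Then
$\|h_k\|\leq1$ for large $k$, and $h_k\to0$ in $L^1$. Group the $2k$ pieces of
$I$ in consecutive pairs, and apply Lemma \ref{lem:waves}(i) to their images
under $f^n$. This gives
\[
11\|\cL^nw_k\|\geq k\Big(\frac{D|I|}{2k}\Big)^\alpha|\xi_n(x_0)|,
\qquad\text{so}\qquad\|\cL^nh_k\|\geq\frac{\Theta_n}{220}.
\]
Let $S$ be a compact operator on $X$, and pass to a subsequence along which
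$Sh_k$ converges. By lower semicontinuity of the norm,
\[
\|\cL^nh_k\|\leq\liminf_{l\to\infty}\|\cL^n(h_k-h_l)\|\leq2\|\cL^n-S\|+o(1)
\]
as $k\to\infty$. Hence $\Theta_n\leq440\|\cL^n-S\|$. Given
$\rho>\ress(\cL,X)$, take $S=\cL^n\Pi$, where $\Pi$ is the spectral projector
of $\{|z|\geq\rho\}$. Then $\Theta_n\leq C\rho^n$ for all $n$, so
$\Lambda_\alpha\leq\rho$.
\end{proof}

\section{Counterexamples}\label{sec:examples}
The first examples inject fast oscillations into the doubling map. They use
the lacunary series familiar from \cite{CI}.

\begin{proof}[Proof of Theorem \ref{thm:no}{\rm(a)}]
We work on $[0,2]$, which can be rescaled to $[0,1]$. On $(0,1)$ let
$f(x)=2x \bmod 1$ and $\xi=\frac12$. For each large $k$ put $n=n_k=2^k$ and
$N=2^n$. Place in $(1,2)$ an interval $E=E_k$ on which, in the coordinate
$x\in(0,|E|)$,
\[
f(x)=N^{-1}\chi(NDx)\bmod1,\qquad\xi(x)=m\,\omega(NDx).
\]
Here $\chi$ is an increasing $\cC^1$ diffeomorphism of $\bR$ with $\chi(0)=0$
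and $\chi(t+\frac12)=\chi(t)+\frac12$. Unless otherwise stated, $\chi(t)=t$
and $\omega(t)=\sin2\pi t$. The length $|E|$ is prescribed below up to a
factor $2$, and it is adjusted so that $ND|E|$ is an integer.

We have $\alpha_1\leq1-\beta$ if $r\geq1$ or $\beta=1$, and
$\alpha_2\leq\gamma$ if $\beta\geq\frac1{r+1}$. So $\alpha_*$ is the number
$\alpha_0$ of one of the following constructions.
\begin{enumerate}[(1)]
\item $\alpha_0=1-\beta$. Take $D=2$, $|E|\approx1/n$ and $m=N^{-\beta}$.
\item $\alpha_0=\gamma$. Take $D=2$, $|E|\approx1/n$, $m=N^{\gamma-1}$ and
$\omega(t)=\sign\sin2\pi t$. Cut $E$ at the jumps of $\xi$.
\item $\alpha_0=\alpha_1$, for $r<1$ and $\beta<1$. With
$F=N^{\beta/(1-\beta+r\beta)}$, take $D=4F^{1-r}$, $|E|\approx1/n$ and
$m=1/(16F)$. On $[0,\frac12]$ let $2/D\leq\chi'\leq4F^r$, with $\chi'=2/D$
outside the interval of length $F^{-r}/4$ centred at $\frac14$. This is
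compatible with $\chi(\frac12)=\frac12$, and that interval carries at least
half of $\int_0^{1/2}\chi'$.
\item $\alpha_0=\alpha_2$, for $\beta<\frac1{r+1}$. Take
$D=N^{\beta/(1-\beta)}$, $|E|\approx D^{-r}/n$ and $m=1/D$. Place in $(1,2)$
also $\lceil1/(n|E|)\rceil$ intervals of length $|E|/2$, each mapped affinely
onto $E$ and with weight $|E|^{1-\gamma}$. They contribute to $\cL1$ a term
$\lambda_k\Id_E$ with $\lambda_k\geq|E|^{-\gamma}/n$.
\end{enumerate}
The intervals are placed consecutively. On the rest of $(1,2)$ let $\xi=0$ and
$f'=2$.

If we start from a large enough $k$, then $|f'|\geq2$ and $|\xi f'|\leq1$
everywhere, so $\Lambda_\alpha=2^{\alpha-1}$. Condition \eqref{eq:H1} holds
since $m(ND)^\beta\leq C$ in (1), (3), (4), while in (2) the weight is
constant on each branch. The intervals with index $k$ contribute at most $C/n$
to \eqref{eq:H3}. They contribute at most $m+C/n$ to \eqref{eq:H2}. Indeed, in
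(1), (3), (4) the interval $E$ has at most $1+D|E|$ branches, each
contributing at most $m$; in (2) it has $4N|E|$ branches, each contributing
$C/N$; and each extra interval in (4) contributes $C|E|$. Thus
$(f,\xi)\in\cA(\beta,\gamma,r)$.

Let $u_k=\cL\Id_{E_k}$ and $\mu_k=\int_{E_k}|\xi f'|\geq cmD|E|$. On each
interval $(\frac iN,\frac{i+1}N)\subset(0,1)$, the function $u_k$ is a
nonnegative multiple of $\omega(\chi^{-1}(Nx))$. So it is nonnegative on the
left half, and its values on the right half are the opposite of those on the
left half. Let $\Phi(h)=\int_0^1h(x)\sign\sin(2\pi x)\,dx$. It follows that
\[
\Phi(\cL^ju_k)=\int_0^1u_k(x)\sign\sin(2\pi2^jx)\,dx=
\begin{cases}\mu_k&\text{if }j=n_k,\\0&\text{otherwise.}\end{cases}
\]
Since $\Id_{(0,1)}$ is fixed by $\cL$ and annihilated by $\Phi$, the sequence
$c_j=\Phi(\cL^j1)$ vanishes except for $c_{n_k+1}=\mu_k$ and, in (4),
$c_{n_k+2}=\lambda_k\mu_k$. Let $j_k=n_k+2$ in (4) and $j_k=n_k+1$ otherwise.
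In all four cases
\begin{equation}\label{eq:cj}
c_{j_k}\geq c\,n_k^{-2}\,2^{(\alpha_0-1)n_k}.
\end{equation}

Let $X$ be admissible and $\rho>\ress(\cL,X)$. There is a polynomial $Q$ with
$Q(0)=1$ such that $Q(\cL)$ vanishes on the spectral subspace of
$\{|z|\geq\rho\}$. Then $|\Phi(\cL^jQ(\cL)1)|\leq C\rho^j$. For $j=j_k$ and
large $k$ the left side equals $c_{j_k}$, because the next $\deg Q$ terms of
the sequence vanish. By \eqref{eq:cj}, $\rho\geq2^{\alpha_0-1}$.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{thm:B}]
Suppose first that $\alpha\leq1-\beta$. Take the doubling map with
$\xi=W\circ f$, where $W=\sum_{j\geq1}2^{-j\beta}\cos(2\pi2^jx)$ is the
$\beta$-H\"older Weierstrass function. The functions
$\vf_n=\sum_{j=1}^n2^{-j\alpha}\sin(2\pi2^jx)$ have bounded norms
$|\vf_n|_\alpha$, while $\int W\vf_n'\geq\pi n$. So $\cL1=2W\notin\cB_\alpha$.

Now let $\alpha>1-\beta$. In the constructions above, Lemma
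\ref{lem:waves}(i) gives $\|\cL\Id_E\|_\alpha\geq cN^s\mu_k$, whereas
$\|\Id_E\|_\alpha\leq C|E|^\alpha$. If $\alpha<\gamma$ use (2), and if
$\alpha<\alpha_1$ use (3). The ratio of the two norms is then at least
$cN^{\alpha_0-\alpha}/n$. If $\beta<\frac1{r+1}$ use (4). The ratio is at
least $c(N|E|)^s$, with $N|E|\approx N^{1-r\beta/(1-\beta)}/n$. In each case
it is unbounded.
\end{proof}

From now on $\beta<1$, $f'\geq2$ and $\xi=1/f'$. Our maps have unbounded
distortion, like the $\cC^1$ example of \cite{GS}, although $1/f'$ is
uniformly H\"older. The idea is to scatter the mass of a tiny interval over
its own preimages, so that the dynamics reassembles it much later. The first
lemma does the scattering. The second shows that such returns force a large
essential spectral radius.

\begin{lem}\label{lem:scatter}
Let $E,E'\subset[0,1]$ be intervals, $U\subset E$ a union of $N\geq1$
intervals, and $\theta\in(0,1]$ such that $2\theta|U|\leq|E'|\leq\theta|E|$.
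Let
\[
G=\big\lceil(8N/|E'|)^{\beta/(1-\beta)}\big\rceil\geq2.
\]
One can define $f$ on $E'$, with $G$ increasing branches onto $E$, so that:
\begin{enumerate}[\rm(i)]
\item on each branch $\log f'$ is Lipschitz and $1/f'$ has $\beta$-H\"older
constant at most $1$;
\item $f'\geq G/\theta$, with equality on $f^{-1}(U)$;
\item $\int_{E'}(f')^r$ is at most $C_rG^r|E'|/\theta$ if $r<1$, and at most
$C_rG^r|E|^r|E'|^{1-r}$ if $r\geq1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\delta=|E'|/(8N)$. Put $u_0=0$ if $r<1$ and $u_0=|E'|/(4|E|)$ if
$r\geq1$. On $E$ define
\[
u=\max\big\{\theta e^{-\dist(\cdot,U)/\delta},\,u_0\big\}\leq\theta.
\]
Then $\int_Eu\leq\theta|U|+2N\delta+|E'|/4\leq|E'|$, while for $U=E$ the
integral would be $\theta|E|\geq|E'|$. Enlarging one interval of $U$
continuously, we may assume that $\int_Eu=|E'|$. The enlarged set satisfies
$|U|\leq|E'|/\theta$. Cut $E'$ into $G$ equal intervals and let each inverse
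branch have derivative $u/G$. This gives (ii).

We have $|u'|\leq u/\delta$, so $\log f'$ is Lipschitz on each branch. For
$x<y$ in one branch, $\int_{f(x)}^{f(y)}u=G(y-x)$, and therefore
\[
\frac{|u(f(x))-u(f(y))|}G\leq\frac1G\min\Big\{1,\frac{G(y-x)}\delta\Big\}
\leq G^{\beta-1}\delta^{-\beta}(y-x)^\beta\leq(y-x)^\beta.
\]
This is (i). Finally $\int_{E'}(f')^r=G^r\int_Eu^{1-r}$. The last integral is
at most $|U|+2N\delta/(1-r)$ if $r<1$, and at most $|E|u_0^{1-r}$ if $r\geq1$.
\end{proof}

\begin{lem}\label{lem:return}
For each $\lambda\in(0,1)$ there is $\eta>0$ with the following property.
Suppose that $\sum_p\sup_p1/f'\leq3$, and that there are arbitrarily short
intervals $E$ for which
\begin{equation}\label{eq:return}
\cL^T\Id_E\geq e^{-\eta T}\Id_E\quad\text{for some integer }
1\leq T\leq\log(1/|E|).
\end{equation}
Then $\ress(\cL,X)\geq\lambda$ for every admissible $X$.
\end{lem}
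\begin{proof}
Write $\lambda=\rho^2$ and suppose that $\ress(\cL,X)<\rho^2$. Let $\Pi$ be
the spectral projector of $\{|z|\geq\rho\}$, so that
$\|\cL^m(1-\Pi)\|\leq C\rho^m$. The norm of $\cL$ on $L^\infty$ is at most
$3$. Hence $Y=\Pi(X\cap L^\infty)$ is a finite dimensional invariant space,
and $\|(\cL|_Y)^{-m}\|\leq C\rho^{-3m/2}$.

We first show that elements of $Y$ do not concentrate on short intervals.
Choose a linear map $R:Y\to X\cap L^\infty$ with $\Pi Ry=y$. Choose a
polynomial $Q$ such that $Q(\cL)=\Pi$ on the finite dimensional spectral
subspace of $\{|z|\geq\rho^2\}$. Then $\|\cL^m(Q(\cL)-\Pi)\|\leq C\rho^{2m}$.
For $y\in Y$, the function $y_m=\cL^mQ(\cL)R(\cL|_Y)^{-m}y$ thus satisfies
\[
|y_m|_{L^\infty}\leq C(3\rho^{-3/2})^m|y|_{L^1},\qquad
|y_m-y|_{L^1}\leq C\rho^{m/2}|y|_{L^1}.
\]
Taking $m$ such that $(3\rho^{-2})^m$ is comparable to $1/|E|$, we obtain
\begin{equation}\label{eq:nonconc}
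\int_E|y|\leq C|E|^\delta|y|_{L^1},\qquad
\delta=\frac{\log(1/\rho)}{2\log(3/\rho^2)}\in(0,1).
\end{equation}

Now let $E$ satisfy \eqref{eq:return}. Take $h\in\cC^1$ with $h\geq\Id_E$,
$|h|_{L^1}\leq3|E|$ and $\|h\|_X\leq C/|E|$. Let $m$ be the least multiple of
$T$ with $\rho^m\leq|E|^3$. Then $m\leq A\log(1/|E|)$, where
$A=1+3/\log(1/\rho)$. The function $y=\cL^m\Pi h\in Y$ satisfies
$|\cL^mh-y|_{L^1}\leq C|E|^2$. Since $\cL$ is a contraction of $L^1$, it
follows that $|y|_{L^1}\leq C|E|$. By positivity, \eqref{eq:return} and
\eqref{eq:nonconc},
\[
|E|^{1+\eta A}\leq e^{-\eta m}|E|\leq\int_E\cL^mh\leq C|E|^{1+\delta}.
\]
For $\eta=\delta/(2A)$, which depends only on $\lambda$, this is false when
$E$ is short enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}{\rm(b)}]
Let $f_0$ map each $P_j=(2^{-j},2^{1-j})$, $j\geq1$, onto $(0,1)$ with slope
$2^j$. As $r<1$, we have $\int(f_0')^r<\infty$. We obtain $f_k$ from $f_{k-1}$
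by redefining it on one interval $P_j$, as follows.

The map $f_{k-1}$ has full branches, $f_{k-1}'\geq2$, and $\log f_{k-1}'$ is
uniformly Lipschitz on the branches. By the usual distortion estimate there is
$C_k\geq1$ such that $\sup v'\leq C_k\inf v'$ for every inverse branch $v$ of
every iterate. Let $\theta_k=2^{-k}/C_k$, and choose $T\geq2$ with
$\theta_k/(2C_k)\geq e^{-T/k}$. Select finitely many inverse branches
$v_1,\dots,v_N$ of $f_{k-1}^{T-1}$ whose ranges have total length at least
$\frac12$. Then
\[
\frac1{2C_k}\leq\sum_{i=1}^Nv_i'\leq C_k.
\]
Take $P=P_j$ with $j$ so large that $|P|\leq\min\{\theta_k,e^{-T}\}$, that $P$
has not been modified before, and that the branch on $P$ does not occur in any
of the inverse branches selected at this or at an earlier stage. Redefine the
map on $P$ by Lemma \ref{lem:scatter}, with
\[
E=(0,1),\qquad E'=P,\qquad U=\bigcup_iv_i(P),\qquad\theta=\theta_k.
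\]
This is allowed because $|U|\leq C_k|P|$. We get
$\int_P(f_k')^r\leq C|P|^{1-r\beta/(1-\beta)}$, with $C$ independent of $j$.
The exponent is positive since $\beta<\frac1{r+1}$. So we may also require
that this integral be at most $2^{-k}$.

Let $f$ be the map with all the modifications made. Then
$\sum_p\sup_p1/f'\leq1+\sum_k\theta_k\leq2$ and $(f,1/f')\in\cA(\beta,0,r)$.
The branches used at stage $k$ are never changed afterwards. Hence
$\cL\Id_P\geq\theta_k\Id_U$ and $\cL^{T-1}\Id_U\geq(2C_k)^{-1}\Id_P$, so that
$\cL^T\Id_P\geq e^{-T/k}\Id_P$. Thus Lemma \ref{lem:return} applies for every
$\lambda<1$.
\end{proof}

If $r\geq1$, then $\sum_p|f(p)|<\infty$, and the scattering branches must have
short images. We therefore arrange them in a tower, in which each level is
mapped onto the preceding one.

\begin{proof}[Proof of Theorem \ref{thm:no}{\rm(c)}]
\emph{The scales.} Fix $\bar\beta>\beta$ with $r\bar\beta<3\sqrt2-4$. Let
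$t_-<t_+=1-t_-$ be the roots of $t(1-t)=r\bar\beta$. Then
$\beta<t_-<\sqrt2-1$, and the second inequality is equivalent to
\begin{equation}\label{eq:doubling}
\frac{2t_-}{1+t_-}<t_+.
\end{equation}
Given positive reals $(\Delta,n)$, put $y=\Delta+n$ and call $t=n/y$ their
\emph{ratio}. If $t\in[t_-,t_+)$, define the \emph{successor} $(\Delta',n')$,
with $y'=\Delta'+n'$, by the linear equations
\begin{equation}\label{eq:succ}
n'-n=\bar\beta y',\qquad r(y'-y)=\Delta'.
\end{equation}
Solving them gives $y'=y(r-t)/(r-1+\bar\beta)$, and the new ratio is
\[
t'=\Psi(t)=\frac{r\bar\beta+(r-1)t}{r-t}=t+\frac{r\bar\beta-t(1-t)}{r-t}.
\]
The map $\Psi$ is increasing and preserves $[t_-,t_+)$, where its iterates
converge to $t_-$. Moreover
\begin{equation}\label{eq:growth}
\Delta'-\Delta=\frac{1-t'-r\bar\beta}r\,y'\geq\frac{t_-^2}r\,\Delta'.
\end{equation}

Doubling $n$ changes the ratio $t$ into $2t/(1+t)$. By \eqref{eq:doubling}
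there is $t_*>t_-$ with $t^*=2t_*/(1+t_*)<t_+$, and then there is $d\geq1$
with $\Psi^d(t^*)\leq t_*$. For $k\geq1$ let $j_k=2$ if $k\equiv1\pmod d$, and
$j_k=1$ otherwise. Start from $(\Delta_1,n_1)$ of ratio $t_-$, and let
$(\Delta_{k+1},n_{k+1})$ be the successor of $(\Delta_k,j_kn_k)$. All the
ratios stay in $[t_-,t^*]$, so the sequence is well defined and
$t_-n_k\leq\Delta_k$. By \eqref{eq:growth}, $\Delta_k/\Delta_1$ grows at least
geometrically. In terms of $x_{k+1}=n_{k+1}-j_kn_k$, equations \eqref{eq:succ}
read
\begin{equation}\label{eq:x}
x_{k+1}=\frac{\bar\beta}{1-\bar\beta}(\Delta_{k+1}+j_kn_k),\qquad
rx_{k+1}-r\Delta_k+(r-1)\Delta_{k+1}=0.
\end{equation}
We will choose first a large integer $j_0$ and then a large $\Delta_1$.

\emph{The map.} Let $\theta_k=2^{-k-1}$ and $E_0=(0,\frac12)$. Let
$E_1,E_2,\dots$ be consecutive intervals starting at $\frac12$, with
$|E_k|=e^{-\Delta_k}$. For large $\Delta_1$ we have
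$|E_{k+1}|\leq\theta_{k+1}|E_k|$ for all $k\geq0$, by \eqref{eq:growth}. On
the rest of $(0,1)$ let $f$ be affine with slope $2$. Cut $E_k$ into an
interval $I_k$ of length $\theta_{k+1}|E_{k+1}|$ and an interval $E_k'$, so
that $|E_k'|\geq|E_k|/2$. Map $I_k$ affinely onto $E_{k+1}$, and each half of
$E_0'$ affinely onto $E_0$.

We define $f$ on the other $E_k'$ by induction, preserving the following
property: $E_k$ contains $N_k$ disjoint intervals, of total length
$\pi_k|E_k|$, each of which is mapped affinely onto $E_k$ by $f^{T_k}$. This
implies
\begin{equation}\label{eq:cycle}
\cL^{T_k}\Id_{E_k}\geq\pi_k\Id_{E_k}.
\end{equation}
The property holds for $k=0$, with $N_0=2$, $T_0=1$ and $\pi_0=1-2|I_0|$.
Suppose it holds for $k$. Pulling $I_k$ back $j_k$ times by these $N_k$ affine
maps, we get a set $U\subset E_k$ made of $N_k^{j_k}$ intervals, of total
length $\pi_k^{j_k}|I_k|$. Apply Lemma \ref{lem:scatter} to $U$, with $E=E_k$,
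$E'=E_{k+1}'$ and $\theta=\theta_{k+1}$, and let $G_{k+1}$ be the number of
branches. By (ii) of that lemma, the preimages in $E_{k+1}'$ of the intervals
of $U$ give the property for $k+1$, with
\[
N_{k+1}=G_{k+1}N_k^{j_k},\qquad T_{k+1}=j_kT_k+2,\qquad
\pi_{k+1}=\theta_{k+1}^2\pi_k^{j_k}.
\]

\emph{The hypotheses.} The function $1/f'$ is uniformly $\beta$-H\"older on
the branches, and $\sum_p\sup_p1/f'\leq\frac32+2\sum_{k\geq1}\theta_k\leq3$.
To check \eqref{eq:H3}, we show that $\log N_k\leq n_k$ for $k\geq1$, if
$\Delta_1$ is large. For $k=1$ this follows from
$\log N_1\leq\frac\beta{1-\beta}\Delta_1+Cj_0$ and $\beta<t_-$. If it holds
for $k$, then by \eqref{eq:x} and $\beta<\bar\beta$,
\[
\log G_{k+1}\leq\frac\beta{1-\beta}(\Delta_{k+1}+j_kn_k)+C
\leq x_{k+1}-c\Delta_{k+1},
\]
so it holds for $k+1$. The same bound, Lemma \ref{lem:scatter}(iii) and
\eqref{eq:x} give
\[
\int_{E_{k+1}'}(f')^r\leq CG_{k+1}^re^{-r\Delta_k+(r-1)\Delta_{k+1}}
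\leq Ce^{-rc\Delta_{k+1}}\qquad(k\geq1).
\]
This is summable, and so is $\int_{I_k}(f')^r=\theta_{k+1}^{1-r}|E_{k+1}|$. On
the remaining branches $f'$ is bounded. Thus $(f,1/f')\in\cA(\beta,0,r)$.

\emph{The returns.} Let $\eta$ be given by Lemma \ref{lem:return}. We have
$T_{k+1}\geq j_02^{k/d}$ and
\[
\frac{\log(1/\pi_{k+1})}{T_{k+1}}\leq\frac{\log(1/\pi_k)}{T_k}
+\frac{2\log(1/\theta_{k+1})}{T_{k+1}}.
\]
Hence $\log(1/\pi_k)/T_k\leq\log(1/\pi_0)+C/j_0$ for all $k$, where $C$
depends only on $d$. This is at most $\eta$ if $j_0$ and $\Delta_1$ are large.
For large $\Delta_1$ we also have $T_1\leq t_-n_1$ and $t_-x_{k+1}\geq2$. By
induction, $T_k\leq t_-n_k\leq\Delta_k$ for all $k\geq1$. By \eqref{eq:cycle}
the intervals $E_k$, $k\geq1$, satisfy \eqref{eq:return}, and Lemma
\ref{lem:return} completes the proof.
\end{proof}

\end{document}
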